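# A short proof of the Ghirlanda–Guerra identities for competing particle systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Arguin proved that the directing measure of an ergodic quasi-stationary competing particle system satisfies the Ghirlanda–Guerra identities. We give a short proof that works directly with the given nonlinear evolution. A law of large numbers for the free energy and the bound $y\le e^y$ yield an inequality for a single step of the evolution. Differentiating that inequality gives the identities. The proof needs a weaker ergodicity hypothesis than the original, and it does not use the structure theory of quasi-stationary systems.

## 1. The theorem

We keep the standing conventions of Arguin [1]. A *state* is a pair $x=(\xi,Q)$. The weights satisfy $\xi_1\ge\xi_2\ge\dots>0$ and $\sum_i\xi_i=1$. The overlap matrix $Q=(q_{ij})_{i,j\ge1}$ is symmetric and positive semidefinite, with $q_{ii}=1$ and $|q_{ij}|<1$ for $i\ne j$. A *random overlap structure* (ROSt) is a random state.

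Fix $\psi\in C^2(\mathbb R)$ with $\psi'$ and $\psi''$ bounded, such that $\psi(Y)$ has an absolutely continuous law for a standard Gaussian $Y$. Fix $h$ with $\psi'(h)\ne0$.

Let $r\ge1$ be an integer and let $\beta\in\mathbb R$. Given $x$, take a centered Gaussian field $\kappa$ with covariance $(q_{ij}^r)$, and define the *increment*
$$W_\beta(i)=\psi(\beta\kappa_i+h).$$
One step of the evolution multiplies $\xi_i$ by $e^{W_\beta(i)}$, normalizes the weights, and relabels the particles in decreasing order of weight, permuting $Q$ accordingly. Let $P_{r,\beta}$ be its Markov operator.

For each $r$, let $I_r$ be an interval of positive length containing $0$, possibly as an endpoint. The steps with $r\ge1$ and $\beta\in I_r$ are called *admissible*. We assume:

- **(S)** The law of $x$ is invariant under every admissible step.
- **(E)** If a bounded measurable $f$ satisfies $P_{r,\beta}f=f$ a.s. for every admissible $(r,\beta)$, then $f$ is a.s. constant.

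Condition (S) is quasi-stationarity. Condition (E) holds as soon as one admissible step is ergodic, so it follows from the hypothesis of [1].

**Theorem.** *Assume (S) and (E). Then $Q$ is independent of $\xi$ and weakly exchangeable, meaning that its law is invariant under finite permutations of the labels. For every $s\ge1$ and every Borel set $A\subseteq[-1,1]$,*
$$\mathbb P\big(q_{s,s+1}\in A\,\big|\,(q_{ij})_{i<j\le s}\big)=\frac1s\,\mathbb P(q_{12}\in A)+\frac1s\sum_{l<s}\mathbf 1_A(q_{ls}).\tag{1}$$

A *directing measure* of $Q$ is a random probability measure $\mu$ on a separable Hilbert space such that $(q_{ij})_{i\ne j}$ has the law of $(\phi_i\cdot\phi_j)_{i\ne j}$, where the $\phi_i$ are i.i.d. with law $\mu$ given $\mu$. Every weakly exchangeable positive semidefinite array has one [7]. In terms of $\mu$, (1) reads
$$\mathbb E\big[\mu\{\phi:\phi_s\cdot\phi\in A\}\,\big|\,\mathcal F_s\big]=\frac1s\,\mathbb E\,\mu^{\otimes2}\{\phi\cdot\phi'\in A\}+\frac1s\sum_{l<s}\mathbf 1_A(\phi_l\cdot\phi_s),$$
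where $\mathcal F_s$ is generated by the inner products of $\phi_1,\dots,\phi_s$. This is the main theorem of [1] (Theorem 1.7 in the arXiv version). The remark at the end shows that it does not matter whether $\mathcal F_s$ includes the norms $\|\phi_l\|$.

### Previous work

The identities originate in [8]. The only earlier proof of this theorem that I know is Arguin's. It has five stages:

1. A central limit theorem, with a tail estimate from [2], reduces the evolution to one with linear $\psi$.
2. The process is extended to negative times, and its past increments are shown to be exchangeable.
3. De Finetti's theorem defines a past velocity for each particle. A variance estimate and Birkhoff's theorem show that the velocities are equal and deterministic.
4. Gaussian differentiation gives the identities for particles sampled from $\xi$.
5. The structure theorem of Arguin and Aizenman [2, Theorem 4.2], which builds on [13], transfers them to $\mu$.

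Later, Panchenko [11] showed that the identities and stochastic stability together are equivalent to a single invariance property. Arguin and Chatterjee [3] conjectured an extension to overlap structures that need not be atomic. That extension is not treated here.

### What is new

The one-step inequality (5) below, with its short proof, replaces stages 1–3. Stage 4 becomes an ordinary derivative at $\beta=0$. Stage 5 becomes an elementary conditioning argument, which proves the independence and exchangeability that [1] imports.

The proof also covers two points left implicit in the arXiv version of [1]. There, ergodicity is used for the linear evolution, whereas the reduction lemma transfers only stationarity. Also, sampled particles can coincide, which has to be accounted for when passing to fixed labels.

Some of the ideas are older. That a self-averaging, differentiable free energy forces the identities is a familiar principle for spin glasses [8, 6, 10]. Our comparison of partition functions at two parameters is in the spirit of Auffinger and Chen [4]. The symmetry between time steps is used in [1]. Formula (8) is the Chinese restaurant rule [12]; its derivation from the identities goes back to Talagrand and is used in [9, Section 4].

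Beyond elementary probability and analysis, the proof of the theorem uses two textbook facts.

- **Mean ergodic theorem.** If $P$ is a linear contraction of a Hilbert space, then $T^{-1}\sum_{t=0}^{T-1}P^tf$ converges in norm for every $f$.
- **Efron–Stein inequality** [5, Theorem 3.1]. Let $X,X_1,\dots,X_T$ be square-integrable functions of $T$ independent random elements, with $X_t$ not depending on the $t$-th. Then $\operatorname{Var}X\le\sum_t\mathbb E(X-X_t)^2$.

## 2. Notation and three observations

Adding a constant to $\psi$ does not change the evolution, so assume $\psi(h)=0$. Write $\mathbb E_x$ for expectation given $x$. Independence of fields always means independence given $x$.

For a field $U$, put $Z(U)=\sum_i\xi_ie^{U(i)}$. Let $\langle\cdot\rangle_U$ denote the average over i.i.d. labels $\sigma^1,\sigma^2,\dots$ drawn with probabilities $\xi_ie^{U(i)}/Z(U)$, and let $\langle\cdot\rangle=\langle\cdot\rangle_0$. Put
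$$R_{kl}=q_{\sigma^k\sigma^l},\qquad R^{(s)}=(R_{kl})_{k,l\le s}.$$

**(a) There are no ties.** For $i\ne j$, the pair $(\kappa_i,\kappa_j)$ has a density given $x$, and the level sets of $\psi$ are Lebesgue-null. So $W_\beta(i)-W_\beta(j)$ has no atoms when $\beta\ne0$, and the weights after such a step are a.s. distinct. By (S), $\xi_1>\xi_2>\cdots$ a.s. We restrict to such states.

**(b) Steps can be taken in any order.** Reweighting by $U$ and then by $W$ is the same as reweighting by $U+W$, and the second normalizing constant is $Z(U+W)/Z(U)$. Suppose that $U$ is a sum of independent admissible increments and that $\kappa$ is independent of $U$. Reweight by $U$, and relabel $\kappa$ along with the particles. The relabeled field is conditionally Gaussian, with the covariance prescribed by the new state. By (S), the new state and the relabeled field therefore have the same joint law as $(x,\kappa)$.

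**(c) One step changes $\log Z$ by a bounded amount in $L^2$.** Let $W_\beta$ be independent of $U$. By $y^2\le e^y+e^{-y}$ and Jensen's inequality,
$$\begin{aligned}\mathbb E_x\big(\log Z(U+W_\beta)-\log Z(U)\big)^2&=\mathbb E_x\big(\log\langle e^{W_\beta}\rangle_U\big)^2\\&\le\mathbb E_x\langle e^{W_\beta}+e^{-W_\beta}\rangle_U=K_\beta,\end{aligned}\tag{2}$$
where $K_\beta=2\,\mathbb E\cosh\psi(\beta Y+h)<\infty$ depends on neither $x$ nor $U$.

## 3. The identities for sampled particles

Fix $r$. Take independent copies $\kappa^1,\dots,\kappa^T$ of $\kappa$, let $W^1_\beta,\dots,W^T_\beta$ be the corresponding increments, and put
$$H_\beta=\sum_{t=1}^TW_\beta^t,\qquad p(\beta)=\mathbb E\log Z(W_\beta).$$
The same Gaussian fields are used for all values of $\beta$.

**Lemma 1.** *For $\beta\in I_r$, we have $T^{-1}\log Z(H_\beta)\to p(\beta)$ in $L^2$ as $T\to\infty$.*

*Proof.* Let $f_T(x)=\mathbb E_x\log Z(H_\beta)$. Apply Efron–Stein given $x$, with $X_t=\log Z(H_\beta-W_\beta^t)$. By (2),
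$$\mathbb E_x\big(\log Z(H_\beta)-f_T(x)\big)^2\le K_\beta T.\tag{3}$$
So it suffices to show that $f_T/T\to p(\beta)$ in $L^2$.

Let $P'=P_{r',\beta'}$ be any admissible step, with increment $W'$ independent of $H_\beta$. By (S), $P'$ is a contraction of $L^2$. By (b),
$$P'f_T(x)=\mathbb E_x\big[\log Z(H_\beta+W')-\log Z(W')\big].\tag{4}$$
Taking $P'=P:=P_{r,\beta}$ gives $Pf_T=f_{T+1}-f_1$, so $f_T=\sum_{t=0}^{T-1}P^tf_1$. The function $f_1$ is bounded by (2). By the mean ergodic theorem, $f_T/T$ converges in $L^2$ to a bounded function $f$, and $\mathbb Ef=\mathbb Ef_1=p(\beta)$.

For general $P'$, (4) and (2) give $|P'f_T-f_T|\le2\sqrt{K_{\beta'}}$. Divide by $T$ and let $T\to\infty$ to get $P'f=f$ a.s. By (E), $f=p(\beta)$ a.s. ∎

**Lemma 2.** *Let $F=F(R^{(s)})$ be measurable with values in $[0,1]$. For all $\beta,\gamma\in I_r$,*
$$\mathbb E\big\langle F\,\big(W_\gamma(\sigma^1)-W_\beta(\sigma^1)\big)\big\rangle_{W_\beta}\le\mathbb E\langle F\rangle\,\big(p(\gamma)-p(\beta)\big).\tag{5}$$

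*Proof.* Put
$$X=H_\gamma(\sigma^1)-H_\beta(\sigma^1)-\log\frac{Z(H_\gamma)}{Z(H_\beta)}.$$
Then $\langle e^X\rangle_{H_\beta}=1$. Since $FX\le e^X$, we have $\langle FX\rangle_{H_\beta}\le1$. Hence
$$\frac1T\sum_{t=1}^T\mathbb E\big\langle F\,\big(W^t_\gamma(\sigma^1)-W^t_\beta(\sigma^1)\big)\big\rangle_{H_\beta}\le\mathbb E\Big[\langle F\rangle_{H_\beta}\,\frac1T\log\frac{Z(H_\gamma)}{Z(H_\beta)}\Big]+\frac1T .$$

Each summand on the left equals the left side of (5). To see this, take step $t$ last: apply (b) with $U=H_\beta-W_\beta^t$ and the field $\kappa^t$, noting that relabeling does not affect the average.

On the right, $0\le\langle F\rangle_{H_\beta}\le1$, and $\mathbb E\langle F\rangle_{H_\beta}=\mathbb E\langle F\rangle$ by (S). By Lemma 1, the right side therefore tends to the right side of (5). ∎

**Differentiating (5).** Let a dot denote $\partial/\partial\beta$, and put
$$g_F(\beta)=\mathbb E\big\langle F\,\dot W_\beta(\sigma^1)\big\rangle_{W_\beta}.$$

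We first check integrability and differentiability. For $\beta$ in a bounded set, there is a constant $C$ with
$$|W_\beta|+|\dot W_\beta|\le C|\kappa|,\qquad|\ddot W_\beta|\le C\kappa^2,\qquad Z(W_\beta)^{-1}\le\langle e^{C|\kappa|}\rangle .$$
So the series defining our one-step averages can be differentiated termwise. By Jensen's inequality, these averages and their first derivatives are dominated by $C'\langle e^{C'|\kappa|}\rangle$ for some $C'$, and this has finite mean $C'\,\mathbb Ee^{C'|Y|}$. We may thus differentiate under $\mathbb E$. In particular, $g_F\in C^1(\mathbb R)$ and $p'=g_1$, where $g_1$ is $g_F$ for $F\equiv1$.

Inequality (5) is an equality at $\gamma=\beta$. If $\beta$ is interior to $I_r$, the $\gamma$-derivatives of its two sides must agree there:
$$g_F(\beta)=\mathbb E\langle F\rangle\,g_1(\beta).$$
Differentiating again and letting $\beta\to0$ gives
$$g_F'(0)=\mathbb E\langle F\rangle\,g_1'(0).\tag{6}$$

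At $\beta=0$ the sampling probabilities are $\xi_i$ and do not involve $\kappa$. The quotient rule and $\mathbb E_x\kappa_i\kappa_j=q_{ij}^r$ give
$$\begin{aligned}g_F'(0)&=\mathbb E\Big\langle F\Big[\psi''(h)\,\kappa_{\sigma^1}^2+\psi'(h)^2\,\kappa_{\sigma^1}\Big(\sum_{l=1}^s\kappa_{\sigma^l}-s\,\kappa_{\sigma^{s+1}}\Big)\Big]\Big\rangle\\&=\psi''(h)\,\mathbb E\langle F\rangle+\psi'(h)^2\,\mathbb E\Big\langle F\Big(1+\sum_{l=2}^sR_{1l}^r-sR_{1,s+1}^r\Big)\Big\rangle .\end{aligned}$$
In particular, $g_1'(0)=\psi''(h)+\psi'(h)^2\big(1-\mathbb E\langle R_{12}^r\rangle\big)$. Since $\psi'(h)\ne0$, (6) becomes
$$s\,\mathbb E\langle FR_{1,s+1}^r\rangle=\mathbb E\langle F\rangle\,\mathbb E\langle R_{12}^r\rangle+\sum_{l=2}^s\mathbb E\langle FR_{1l}^r\rangle .$$

This holds for every $r\ge1$, and trivially for $r=0$. Finite measures on $[-1,1]$ are determined by their moments, so the $r$-th power can be replaced by any Borel indicator $\mathbf 1_A$.

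From now on, $\mathbb P$ and $\mathbb E$ also include the sampling of $\sigma^1,\sigma^2,\dots$ from $\xi$. By symmetry of the samples, we have proved that for all $k\le n$,
$$\mathbb P\big(R_{k,n+1}\in A\,\big|\,R^{(n)}\big)=\frac1n\,\mathbb P(R_{12}\in A)+\frac1n\sum_{l\le n,\ l\ne k}\mathbf 1_A(R_{kl}).\tag{7}$$

## 4. From sampled particles to fixed labels

Let $D_s$ be the event that $\sigma^1,\dots,\sigma^s$ are distinct, and put $m=\mathbb P(D_2)$. All weights are positive, so $\mathbb P(D_s)>0$. Since $R_{kl}=1$ exactly when $\sigma^k=\sigma^l$, taking $A=\{1\}$ in (7) gives
$$\mathbb P\big(\sigma^{n+1}=\sigma^k\,\big|\,R^{(n)}\big)=\frac{\#\{l\le n:\sigma^l=\sigma^k\}-m}{n}.\tag{8}$$

**Lemma 3.** *For distinct $i_1,\dots,i_s$, the conditional law of $(q_{i_ki_l})_{k,l\le s}$ given $\xi$ is the law of $R^{(s)}$ under $\mathbb P(\,\cdot\mid D_s)$. In particular, $Q$ is weakly exchangeable and independent of $\xi$.*

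*Proof.* Let $\Pi$ be the partition of $\mathbb N$ in which $k$ and $l$ share a block when $\sigma^k=\sigma^l$. Its restriction $\Pi_n$ to $\{1,\dots,n\}$ is a function of $R^{(n)}$. By (8), the law of $\Pi_{n+1}$ given $R^{(n)}$ depends only on $\Pi_n$. Iterating over $n\ge s$, the law of $\Pi$ given $R^{(s)}$ depends only on $\Pi_s$. The event $D_s$ says that $\Pi_s$ consists of singletons. So $\Pi$ and $R^{(s)}$ are independent under $\mathbb P(\,\cdot\mid D_s)$.

The partition $\Pi$ a.s. determines $\xi$ and every $\sigma^l$. Indeed, by the strong law of large numbers, $\xi$ is the decreasing list of the asymptotic frequencies of the blocks. By (a), $\sigma^l$ is the rank of the block containing $l$.

Therefore $(\xi,\sigma^1,\dots,\sigma^s)$ and $R^{(s)}$ are independent under $\mathbb P(\,\cdot\mid D_s)$. For bounded measurable $G$ and $F$, integrate $G(\xi)F(R^{(s)})$ over the event $\{\sigma^1=i_1,\dots,\sigma^s=i_s\}\subseteq D_s$. This gives
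$$\mathbb E\big[G(\xi)\,\xi_{i_1}\cdots\xi_{i_s}\,F\big((q_{i_ki_l})_{k,l\le s}\big)\big]=\mathbb E\big[G(\xi)\,\xi_{i_1}\cdots\xi_{i_s}\big]\;\mathbb E\big[F(R^{(s)})\,\big|\,D_s\big].$$
Since $G$ is arbitrary and the weights are positive, the lemma follows. ∎

**Proof of (1).** Off-diagonal overlaps are less than $1$, so we may assume $A\subseteq[-1,1)$. Lemma 3 then gives $\mathbb P(R_{12}\in A)=m\,\mathbb P(q_{12}\in A)$.

On $D_s$, the event $\{R_{s,s+1}\in A\}\setminus D_{s+1}$ is the disjoint union of the events $\{\sigma^{s+1}=\sigma^l\}$ over those $l<s$ with $R_{ls}\in A$. By (8), each of these has conditional probability $(1-m)/s$. Subtracting them from (7), we get on $D_s$
$$\mathbb P\big(R_{s,s+1}\in A,\ D_{s+1}\,\big|\,R^{(s)}\big)=\frac ms\Big[\mathbb P(q_{12}\in A)+\sum_{l<s}\mathbf 1_A(R_{ls})\Big].\tag{9}$$

Taking $A=[-1,1)$ shows that $\mathbb P(D_{s+1})=m\,\mathbb P(D_s)$. Now multiply (9) by $F(R^{(s)})\mathbf 1_{D_s}$ for a bounded measurable $F$, take expectations, and divide by $\mathbb P(D_{s+1})$:
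$$\mathbb E\big[F(R^{(s)})\,\mathbf 1_A(R_{s,s+1})\,\big|\,D_{s+1}\big]=\frac1s\,\mathbb E\Big[F(R^{(s)})\Big(\mathbb P(q_{12}\in A)+\sum_{l<s}\mathbf 1_A(R_{ls})\Big)\,\Big|\,D_s\Big].$$
By Lemma 3, on each side we may drop the conditioning and replace $R_{kl}$ by $q_{kl}$. This is (1), and the theorem is proved. ∎

**Remark (the diagonal of the Gram matrix).** The norms $\|\phi_l\|$ are deterministic, so including them in $\mathcal F_s$ changes nothing. This is [9, Theorem 2(a)]; we recall the argument for completeness.

Let $q^*$ be the largest point of the support of the law of $q_{12}$. By continuity of the inner product, a.s. $\phi\cdot\phi'\le q^*$ for all $\phi,\phi'$ in the support of $\mu$. Hence $\|\phi_l\|^2\le q^*$. For $a<q^*$, put $c=\mathbb P(q_{12}>a)>0$. By (1) and exchangeability,
$$\mathbb P(q_{1l}\le a\text{ for }2\le l\le n+1)=\prod_{k=1}^n\Big(1-\frac ck\Big)\longrightarrow0 .$$
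Thus $q^*=\sup_{l\ge2}\phi_1\cdot\phi_l\le\|\phi_1\|\sqrt{q^*}$ a.s. Together with the upper bound, this gives $\|\phi_1\|^2=q^*$.
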